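\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\wgt}[1]{\mathtt{wgt}(#1)}
\newcommand{\ml}{Martin-L\"of }

\title{Compression of data streams, one oracle bit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barmpalias and Lewis-Pye proved that if a partial computable information content
measure $I$ is defined along a stream $X$, then there is a \ml random stream whose first
$I(X\restr_n)$ bits yield $X\restr_n$, for every $n$. We give a short proof.
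We first re-index $X$ by the number of oracle bits available, which turns it into a path
through a thin computably enumerable tree. A single greedy rule then codes the paths of
this tree, and a single covering inequality shows that the rule works. No
Kraft--Chaitin allocation and no universal semimeasure is needed. We also show that their
second bound, $K(X\restr_n)+\log n$, follows in a few lines from the first and the
symmetry of information. This answers a request of Shen for an easy proof.
\end{abstract}

\section{Introduction}
A shortest program for a finite string is an incompressible object from which the string
can be recovered. Barmpalias and Lewis-Pye \cite{BL19} found the counterpart of this fact
for infinite sequences, or \emph{streams}. The program becomes a \ml random oracle, and
its length becomes the number of oracle bits that the decoder reads.
The purpose of this article is to give a simpler proof of their results.

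A \emph{word} is a finite sequence of natural numbers, and a \emph{string} is a binary word.
The empty word is $\lambda$, and $X\restr_n$ consists of the first $n$ entries of $X$.
Source streams may have entries in $\Nat$, which includes the binary case. Oracles are
always binary. We write $K$ for prefix-free complexity and take logarithms in base 2.

\begin{defi}[Information content measure]
A \emph{partial computable information content measure} is a partial computable function
$I$ from words to $\Nat$ such that the sum of $2^{-I(\sigma)}$ over its domain is finite.
\end{defi}

\begin{defi}[Oracle-use]
A stream $X$ is computable from $Y$ with \emph{oracle-use} $f$ if some oracle machine, on
each input $n\geq 1$, outputs $X\restr_n$ and halts, having queried none but the first
$f(n)$ bits of its oracle $Y$.
\end{defi}

The main theorem of \cite{BL19} is the binary case of the following statement.

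\begin{thm}\label{main}
Let $I$ be a partial computable information content measure, and let $X$ be a stream
with $I$ defined on all its prefixes. Then $X$ is computable from a \ml random
stream with oracle-use $n\mapsto\min_{i\geq n} I(X\restr_i)$.
\end{thm}

The same article gives two bounds in terms of $K$.

\begin{coro}\label{coro}
Let $X$ be a binary stream and $g$ a computable function with $K(X\restr_n)\leq g(n)$ for
all $n$. Then $X$ is computable from a \ml random stream with oracle-use
$n\mapsto\min_{i\geq n} g(i)$.
\end{coro}

\begin{thm}\label{klog}
Every binary stream $X$ is computable from a \ml random stream with oracle-use
$n\mapsto\min_{i\geq n}\big(K(X\restr_i)+\log i\big)$.
\end{thm}

We prove these bounds exactly as stated. We also obtain the uniformity asserted in
\cite{BL19}: at the price of an additive constant, one machine decodes all $X$. The machine
and the constant depend only on $I$ in Theorem \ref{main}, and are absolute in Theorem
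\ref{klog}.

{\bf Outline of the contribution.}
The known proofs ask, for each prefix of $X$, how much room in the oracle it needs. They must
then pack pieces of different sizes inside one another. We ask instead, for each $k$,
how much of $X$ should be readable with $k$ bits. The successive answers form a path through a
tree in which every step costs exactly one bit, so the packing problem disappears. For Theorem
\ref{klog} no further construction is needed. We apply Theorem \ref{main} to the stream $X$
annotated with the complexities of its own prefixes.

{\bf Outline of the presentation.}
Earlier proofs are reviewed in \S\ref{earlier} and compared with ours in \S\ref{novelty}.
The coding lemma for trees is in \S\ref{trees}, and the three results are derived from it in
\S\ref{proofs}. Together, \S\ref{trees} and \S\ref{pmain} form a complete proof of
Theorem \ref{main}. Some remaining questions are in \S\ref{concl}.

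\subsection{Earlier proofs of coding into random streams}\label{earlier}
Ku\v{c}era \cite{Kuc} and G\'acs \cite{Gacs86} showed that every stream is computable from
a random one, the latter with oracle-use $n+O(\sqrt n\log n)$. Doty \cite{Doty} made the
use reflect the complexity of the source, up to an error of $o(n)$. Barmpalias and Lewis-Pye
\cite{BL18} obtained the optimal computable bounds that do not depend on the source, by
labelling the binary tree. We know of three approaches to Theorem \ref{main}.

{\bf The layered Kraft--Chaitin theorem.}
The original proof \cite{BL19} runs a Kraft--Chaitin allocator above each codeword. It is
verified by a monotonicity lemma for the free space and an induction on the depth of requests.
Randomness requires a second, interleaved sequence of requests. Theorem \ref{klog}
requires a third, in which subtrees of requests are cloned whenever the approximation to
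$K$ changes.

{\bf Shen's reselling argument.}
The simplest earlier proof of the full Theorem \ref{main} that we know is due to Shen
\cite{Shen}. Each request keeps a list of free intervals of distinct sizes, and according
to the case it sells, splits, passes on or buys an interval. An accounting with money shows
that space never runs out, and an insurance scheme pays for intervals found to be non-random.
A further device stops the decoder from reading beyond a codeword. Shen does not prove
Theorem \ref{klog}, and asks in a footnote for an easy proof of it.

{\bf Levin's semimeasure argument.}
Levin \cite{Levin} rounds the universal continuous semimeasure, realizes it as an image
of the uniform measure by an allocation procedure, and finds random preimages by means of a
universal integral test. In the detailed account of Barmpalias and Shen \cite{BS}, this
gives Theorem \ref{main} for those $I$ that are non-decreasing along prefixes.
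The restriction matters, because $\min_{i\geq n}I(X\restr_i)$ is not determined by
$X\restr_n$.

\subsection{Novelty and comparison with the earlier proofs}\label{novelty}
Our construction has one rule, which labels at most one string per stage. It keeps no free lists
and no accounts. A string that has run out of room and a string that has proved compressible
are treated alike, so randomness needs no separate mechanism. The decoder reads a bit, waits for a
label, and repeats, so it never reads too far. Monotonicity of $I$ plays no role.

The closest ancestor of \S\ref{trees} is \cite{BL18}, and we take three ideas from it:
putting the same label on several strings, keeping one of them in use at a time, and
bounding the measure by looking at the longest labelled prefix of a stream. We do without
its filtered enumeration, its two kinds of stages and its cloning of branches. The final
compactness step, and the removal of an additive constant, are as in \cite{BL19}.
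Describing many computations by the one that halts last, as we do in Lemma \ref{profile},
is a familiar device.

What we believe to be new is the re-indexing in \S\ref{pmain}, the one-rule labelling that it
makes possible, and the deduction of Theorem \ref{klog} from Theorem \ref{main}.
The layered Kraft--Chaitin theorem is bypassed, not reproved.

{\bf Background.}
Finite objects are identified with their codes in $\Nat$. We use the following textbook
facts \cite{DH}.
\begin{enumerate}[(F1)]
\item $K$ is computably approximable from above, $\sum_x 2^{-K(x)}\leq 1$, and
$K(h(x))\leq K(x)+O(1)$ for each partial computable $h$.
\item A binary stream $Y$ is \ml random if and only if $K(Y\restr_n)\geq n-O(1)$.
\item (Symmetry of information \cite{Gacs74}.) $K(x,y)=K(x)+K(y\mid x,K(x))+O(1)$.
\end{enumerate}
Fact (F3) is needed only for Theorem \ref{klog}.

\section{A coding lemma for trees of finite weight}\label{trees}

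\subsection{Trees and their weight}
\begin{defi}[Tree, path and weight]
A \emph{tree} is a nonempty set $T$ of words, called \emph{nodes}, that is closed under
prefixes. The \emph{parent} $v^-$ of a node $v\neq\lambda$ is $v$ without its last entry.
A \emph{path} is a stream whose prefixes are all nodes. The \emph{weight} of $T$ is
$\wgt{T}=\sum_{v\in T}2^{-|v|}$.
\end{defi}

\begin{lem}[Tree coding]\label{coding}
Let $T$ be a computably enumerable tree, and let $c\in\Nat$ satisfy $\wgt{T}<2^{c-1}$.
There is a partial computable map $\varphi$ from strings to $T$ such that for each path $Z$
of $T$ there is a \ml random $Y$ with
\[
\varphi(Y\restr_{n+c})=Z\restr_n\quad\text{for all }n.
\]
\end{lem}

\subsection{The greedy labelling}
We may assume that $T\neq\{\lambda\}$. Fix a computable list $v_0,v_1,\dots$ of the nonempty
nodes in which each occurs infinitely often. Let $Q$ be the set of strings $y$ with $K(y)<|y|$,
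and let $Q_s$ be the finite part of $Q$ enumerated by stage $s$. By (F1),
\begin{equation}\label{Q}
\sum_{y\in Q}2^{-|y|}\ \leq\ \sum_{y}2^{-K(y)-1}\ \leq\ \frac12 .
\end{equation}
We label strings with nodes of $T$. Labels are never changed, and $\varphi(y)$ is the label of
$y$, if it gets one.

\begin{defi}[Live strings]
A labelled string $y$ is \emph{live} at stage $s$ if it has no prefix (itself included) in
$Q_s$, and at least one of $y0,y1$ is unlabelled at the end of stage $s$.
\end{defi}

\begin{defi}[Greedy labelling]
At stage $0$, give the label $\lambda$ to all strings of length $c$.
At stage $s+1$, let $v=v_s$ and apply the following rule to the strings live at stage $s$.
\begin{quote}
\emph{If $v$ labels no live string but $v^-$ labels a live string $y$, give the label $v$ to an
unlabelled one of $y0,y1$.}
\end{quote}
Any choice is resolved lexicographically.
\end{defi}

\begin{rem}[Basic properties]
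Each stage is a finite effective step, so $\varphi$ is partial computable. Moreover:
\begin{enumerate}[(i)]
\item A string with label $v$ has length $|v|+c$. If $v\neq\lambda$, deleting its last bit
leaves a string with label $v^-$. In particular, each node labels finitely many strings.
\item A labelled string that is not live at some stage is never live later, since $Q_s$ and the
set of labelled strings only grow.
\item At any stage, each node $v\neq\lambda$ labels at most one live string. This follows from
(ii), since $v$ gets a new string only when it has no live one.
\end{enumerate}
\end{rem}

\subsection{Verification of the greedy labelling}
Call a string \emph{permanent} if it is live at all sufficiently large stages.

\begin{lem}\label{permanent}
Every node $v\in T$ labels a permanent string.
\end{lem}
\begin{proof}
We use induction on $|v|$, starting with $v=\lambda$. Fix a stage $s$. Every binary stream has a
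longest labelled prefix at this stage, and that prefix is live unless the stream has a prefix
in $Q_s$. So every binary stream extends a live string or a member of $Q_s$. By \eqref{Q},
(i) and (iii), the streams that extend a member of $Q_s$ or a live string with nonempty label
have measure at most
\[
\frac12+\sum_{u\in T}2^{-|u|-c}\ <\ 1 .
\]
Hence at every stage some string with label $\lambda$ is live. There are finitely many strings
with this label, so by (ii) one of them is permanent.

Now suppose that $v^-$ labels a permanent string and $v$ does not. By (i) and (ii), at all large
stages $v$ receives no new string and labels no live one, while $v^-$ labels a live one.
But $v_s=v$ for arbitrarily large $s$, and then the rule gives $v$ a new string.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coding}]
Given a path $Z$, consider the strings that have no prefix in $Q$ and are labelled by a prefix
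of $Z$. This set is infinite by Lemma \ref{permanent}. By (i), it is closed under taking
prefixes of length at least $c$. K\"onig's lemma gives a binary stream $Y$ such that every
$Y\restr_{n+c}$ belongs to it. By (i), the label of $Y\restr_{n+c}$ is $Z\restr_n$.
Since $Y$ has no prefix in $Q$, it is \ml random by (F2).
\end{proof}

\section{Proving the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{pmain}
Let $D$ be the computably enumerable set of words $\sigma$ such that $I$ is defined on every
prefix of $\sigma$. For $\sigma\in D$ and $k\in\Nat$, let
\[
\sigma[k]=\text{the longest prefix $\tau$ of $\sigma$ with $I(\tau)\leq k$}
\qquad(\text{$\lambda$ if there is none}).
\]
Let $T$ consist of the empty sequence and all sequences $(\sigma[0],\dots,\sigma[k])$ with
$\sigma\in D$ and $k\in\Nat$. This is a computably enumerable tree.

If $\tau=\sigma[k]$, then $\sigma[j]=\tau[j]$ for all $j\leq k$. So a node of length $k+1$ is
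determined by its last entry $\tau$, which is either $\lambda$ or satisfies $I(\tau)\leq k$.
Therefore
\[
\wgt{T}\ \leq\ 1+\sum_{k\geq0}2^{-k-1}\Big(1+\#\{\tau: I(\tau)\leq k\}\Big)
\ =\ 2+\sum_{\tau\in\operatorname{dom}I}2^{-I(\tau)}\ <\ \infty .
\]
Fix $c$ and $\varphi$ as in Lemma \ref{coding}. They depend only on $I$.

Now let $I$ be defined on all prefixes of $X$. Only finitely many words satisfy
$I(\tau)\leq k$, so we can define $X[k]$ in the same way as $\sigma[k]$. The stream
$Z=(X[0],X[1],\dots)$ is a path of $T$, because $Z\restr_{k+1}$ is the node given by
$\sigma=X[k]$ and $k$. Let $Y$ be the random stream that Lemma \ref{coding} provides for $Z$.

On input $n$, the decoder computes $\varphi(Y\restr_{k+1+c})$, and hence $X[k]$, for
$k=0,1,\dots$ in turn. As soon as $|X[k]|\geq n$, it outputs the first $n$ entries of $X[k]$ and
halts. For each $i\geq n$ it halts by round $k=I(X\restr_i)$, since $X[k]$ then extends
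$X\restr_i$. So the oracle-use is
\[
n\mapsto \min_{i\geq n}I(X\restr_i)+c+1 ,
\]
with a machine that does not depend on $X$. This is the uniform version of the theorem.

To remove the constant, store the first $c+1$ bits of $Y$ in the program, and use the rest $Y'$
of $Y$ as the oracle. The stream $Y'$ is random by (F1) and (F2), since
$K(Y'\restr_n)\geq K(Y\restr_{n+c+1})-O(1)$. \qed

\subsection{Proof of Corollary \ref{coro}}
A bound on the oracle-use need not be computable, provided that it is cheap to describe together
with the source.

\begin{lem}\label{self}
Let $X$ be a binary stream, $f$ an arbitrary function into $\Nat$, and $d$ a constant such that
\[
K\big(X\restr_n,f(1),\dots,f(n)\big)\leq f(n)+d\quad\text{for all }n\geq1 .
\]
Then $X$ is computable from a \ml random stream with oracle-use
$n\mapsto\min_{i\geq n}f(i)$. If an additive constant is allowed, then the constant and
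the machine can be chosen to depend only on $d$.
\end{lem}
\begin{proof}
For $n\geq 1$, let the $n$th entry of the stream $X'$ be the pair consisting of the $n$th bit of
$X$ and $f(n)$. By (F1) we have $K(X'\restr_n)\leq f(n)+e$, where $e$ depends only on $d$.

Put $I(\lambda)=0$. If the last entry of a word $w$ is a pair $(b,j)$ and $K(w)\leq j+e$, put
$I(w)=j$. Leave $I$ undefined elsewhere. By (F1), $I$ is partial computable and
\[
\sum_{w\in\operatorname{dom}I}2^{-I(w)}\leq 1+2^e\sum_w2^{-K(w)}\leq 1+2^e .
\]
Also $I(X'\restr_n)=f(n)$ for all $n\geq1$. Apply Theorem \ref{main}, or its uniform version,
to $I$ and $X'$, and read $X\restr_n$ off $X'\restr_n$.
\end{proof}

If $g$ is computable, then $(X\restr_n,g(1),\dots,g(n))$ is computable from $X\restr_n$, so its
complexity is at most $K(X\restr_n)+O(1)\leq g(n)+O(1)$. Corollary \ref{coro} is therefore the
case $f=g$ of Lemma \ref{self}. \qed

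\subsection{Proof of Theorem \ref{klog}}
It costs only $\log n$ extra bits to describe, along with a string, the complexities of all its
prefixes.

\begin{lem}\label{profile}
For every string $\sigma$ of length $n\geq1$,
\[
K\big(\sigma,K(\sigma\restr_1),\dots,K(\sigma\restr_n)\big)\leq K(\sigma)+\log n+O(1).
\]
\end{lem}
\begin{proof}
Fix a computable approximation of $K$ from above. Among the nonempty prefixes of $\sigma$, let
$\rho$ be one whose approximation is the last to reach its final value. From $\rho$ and $K(\rho)$
we can compute the stage at which this happens. At that stage the approximation is correct on
all of $\sigma\restr_1,\dots,\sigma\restr_n$. So the tuple in the lemma is computable from
$(\rho,K(\rho),\sigma)$, and
\begin{align*}
K(\rho,K(\rho),\sigma)
&\leq K(\rho)+K(\sigma\mid\rho,K(\rho))+O(1)\\
&= K(\rho,\sigma)+O(1)\\
&\leq K(\sigma)+\log n+O(1).
\end{align*}
For the first line, take a shortest program for $\rho$, which also reveals $K(\rho)$, and follow
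it by a conditional program for $\sigma$. The second line is (F3). For the third, follow a
shortest program for $\sigma$ by $|\rho|-1$, written with exactly $\lceil\log n\rceil$ bits.
\end{proof}

Given $X$, let $f(n)=K(X\restr_n)+\lfloor\log n\rfloor$ for $n\geq 1$. The tuple
$(X\restr_n,f(1),\dots,f(n))$ is computable from the tuple of Lemma \ref{profile} for
$\sigma=X\restr_n$. Hence $f$ satisfies the hypothesis of Lemma \ref{self}, with a constant $d$
that does not depend on $X$. This proves Theorem \ref{klog} and its uniform version. \qed

\section{Concluding remarks and open problems}\label{concl}
All three results come from Lemma \ref{coding}, in which neither $I$ nor codewords of varying
length appear. The information content measure serves only to bound the weight of a tree.

{\bf The logarithmic term.}
Barmpalias and Lewis-Pye \cite{BL19} conjectured that some $X$ is not computable from any oracle
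with use $K(X\restr_n)$. We do not settle this. In our proof the term $\log n$ pays for one
thing only, which is naming the prefix whose complexity settles last. By Lemma \ref{self},
any $X$ that witnesses the conjecture must make
\[
K\big(X\restr_n,K(X\restr_1),\dots,K(X\restr_n)\big)-K(X\restr_n)
\]
unbounded. A stronger bound, with the minimum of $K$ taken over all extensions of
$X\restr_n$, is known to fail by an argument of Raskin reported in \cite{Shen}.

{\bf Resource bounds.}
As in the earlier proofs, the decoder is effective but the code $Y$ is obtained by compactness.
Our argument gives no bound on how long the decoder waits for a label. The question raised in
\cite{BL19}, of how much survives under time or space bounds, can now be asked about the
single rule of \S\ref{trees}.

\begin{thebibliography}{99}
\bibitem{BL18} G.~Barmpalias and A.~Lewis-Pye.
Optimal redundancy in computations from random oracles.
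\emph{J. Comput. System Sci.} 92:1--8, 2018. arXiv:1606.07910.

\bibitem{BL19} G.~Barmpalias and A.~Lewis-Pye.
Compression of data streams down to their information content.
\emph{IEEE Trans. Inform. Theory} 65(7):4471--4485, 2019. arXiv:1710.02092.

\bibitem{BS} G.~Barmpalias and A.~Shen.
The Ku\v{c}era--G\'acs theorem revisited by Levin.
\emph{Theoret. Comput. Sci.} 947, 2023. arXiv:2111.00516.

\bibitem{Doty} D.~Doty.
Every sequence is decompressible from a random one.
In \emph{Logical Approaches to Computational Barriers}, LNCS 3988, pages 153--162. Springer, 2006.

\bibitem{DH} R.~Downey and D.~Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{Gacs74} P.~G\'acs.
On the symmetry of algorithmic information.
\emph{Soviet Math. Dokl.} 15:1477--1480, 1974.

\bibitem{Gacs86} P.~G\'acs.
Every sequence is reducible to a random one.
\emph{Inform. and Control} 70:186--192, 1986.

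\bibitem{Kuc} A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, pages 245--259. Springer, 1985.

\bibitem{Levin} L.~A.~Levin.
Gacs--Kucera theorem. arXiv:2207.12489, 2022.

\bibitem{Shen} A.~Shen.
The Kraft--Barmpalias--Lewis-Pye lemma revisited. arXiv:2304.04852, 2023.
\end{thebibliography}
\end{document}
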